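\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Short Proof Of The Large Deviation Principle For The Pitman-Yor Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pitman-Yor process with parameters $(\alpha,0)$ and uniform base measure $\nu$
approaches $\nu$ as $\alpha$ increases to one. Feng, Gao and Zhou showed that this
limit obeys a large deviation principle with speed $-\log(1-\alpha)$ and a rate
function that counts atoms. We give a short proof that starts from the
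stick-breaking definition and uses no other result about the process. The upper
bound is Markov's inequality applied to one moment estimate, and the lower bound
comes from prescribing finitely many sticks. Both bounds are obtained up to constant
factors, which is more precise than the large deviation principle.

\vspace*{.125in}\noindent{\it Keywords:} Pitman-Yor process, Stick-breaking, Large
deviations, Moment inequality, Random energy model.

\vspace*{.125in}\noindent{\it AMS subject classifications:} Primary 60F10; secondary 60G57.
\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$ and $\theta>-\alpha$. Take independent random variables $U_i$,
$i\geq1$, with respective laws $Beta(1-\alpha,\theta+i\alpha)$, and put
\begin{equation}\label{stick}
W_0=1,\qquad W_i=(1-U_1)\cdots(1-U_i),\qquad V_i=W_{i-1}U_i .
\end{equation}
Ranking the $V_i$ gives a sequence $P_1\geq P_2\geq\cdots$ whose law is the
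Poisson-Dirichlet distribution $PD(\alpha,\theta)$. Placing these masses at
independent samples from a probability $\nu$, drawn independently of the masses,
gives the Pitman-Yor process $\Xi_{\alpha,\theta,\nu}$. Until the last section,
$\theta=0$ and $\nu$ is Lebesgue measure on $[0,1]$.

The law $PD(\alpha,0)$ goes back to Kingman \cite{Kingman75}, and the two-parameter
family was developed in \cite{PPY92} and \cite{PY97}. One reason to let $\alpha$
tend to one comes from Derrida's random energy model \cite{Derrida81}. Below the
critical temperature $T_c$ the limiting Gibbs measure of this model is
$\Xi_{\alpha,0,\nu}$ with $\alpha=T/T_c$, and above $T_c$ it is $\nu$ (see Chapter 9
of \cite{Bov06}).

Feng and Zhou \cite{FZ15} studied the masses in this limit. The large deviation
principle for the random measure itself is due to Feng, Gao and Zhou
(\cite{FGZ17}, Theorem 4.5 of the arXiv version), whose proof is the only earlier
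one known to us. It derives tail estimates for the stable subordinator from two
integral representations, and carries them over to ratios of stable variables and
to finite partitions of $[0,1]$. It then identifies the supremum of the
finite-dimensional rate functions by a case analysis of the Lebesgue decomposition,
and concludes with Puhalskii's theorem.

The proof below needs none of these steps. Replace all but the $k-1$ largest atoms of
$\Xi_{\alpha,0,\nu}$ by a multiple of $\nu$. The resulting measure has rate at most
$k-1$, and we show that the $2k$-th moment of the error is $O((1-\alpha)^k)$. This
gives the upper bound on all closed sets at once. The case $k=1$ also controls the
remainder in the lower bound.

Several ingredients have precedents. Feng \cite{Feng09} used truncated
stick-breaking and Markov's inequality to obtain an integer-valued rate function for
$PD(0,\theta)$ as $\theta$ tends to zero. There the mass left after finitely many
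sticks is small, while here it is close to one. Separating the largest jumps from
the rest is a familiar device for heavy tails; see Rhee, Blanchet and Zwart
\cite{RBZ19}, where the rate is a number of jumps. For $k=1$ our estimate is the usual
variance bound for a randomly weighted sum, as in Section 2 of \cite{Feng21}.
Inequality \eqref{MZ} below is a simple case of the Marcinkiewicz-Zygmund inequality
\cite{MZ37}, and we include its proof.

Section 2 sets up the representation and the notation. Section 3 proves the moment
estimate and then the large deviation principle. Section 4 records what else the
argument gives.

\section{Stick-Breaking Representation}

Write $\ep=1-\alpha$ and assume $\alpha\geq1/2$. The two parameters of the law of
$U_i$ add up to $1+(i-1)\alpha$, so
\[
\E[U_i]=\frac{\ep}{1+(i-1)\alpha},\qquad
\E[U_i^2]=\frac{\ep(1+\ep)}{(1+(i-1)\alpha)(2+(i-1)\alpha)}\leq\frac{6\ep}{(i+1)(i+2)}.
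\]
The first formula gives $\E[W_n]\to0$, and hence $\sum_iV_i=1-\lim_nW_n=1$ almost
surely. The second gives
\begin{equation}\label{second}
\sum_{i=1}^\infty\E[U_i^2]\leq3\ep .
\end{equation}

Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with law $\nu$ and independent of $(U_i)$. Let
$\eta_i$ be the point among them that carries the $i$-th largest of the masses
$V_j$, with ties broken by index, so that
\begin{equation}\label{Xi}
\Xi:=\sum_{i=1}^\infty V_i\delta_{\xi_i}=\sum_{i=1}^\infty P_i\delta_{\eta_i}.
\end{equation}
The ranking depends only on $(U_i)$. Therefore the $\eta_i$ are again i.i.d.\ with
law $\nu$ and independent of $(U_i)$, and $\Xi$ is a version of
$\Xi_{\alpha,0,\nu}$.

The weak topology on the space $M_1([0,1])$ of probabilities on $[0,1]$ is generated
by the Kantorovich metric
\[
d(\mu,\mu')=\int_0^1\big|\mu([0,t])-\mu'([0,t])\big|\,dt .
\]
Set $K_0=\{\nu\}$ and, for $n\geq1$,
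\[
K_n=\Big\{\sum_{i=1}^np_i\delta_{x_i}+\Big(1-\sum_{i=1}^np_i\Big)\nu:\
x_i\in[0,1],\ p_i\geq0,\ \sum_{i=1}^np_i\leq1\Big\}.
\]
These sets increase with $n$. For $(u,x)\in[0,1]^n\times[0,1]^n$ define
\[
\Phi_n(u,x)=\sum_{i=1}^n\Big(u_i\prod_{j<i}(1-u_j)\Big)\delta_{x_i}
+\Big(\prod_{j=1}^n(1-u_j)\Big)\nu .
\]
The map $\Phi_n$ is continuous, and its image is $K_n$: to obtain given masses $p_i$,
take $u_i=p_i/(1-\sum_{j<i}p_j)$, with $0/0=0$. In particular $K_n$ is compact.

\section{Behaviour of $\Xi_{\alpha,0,\nu}$ as $\alpha$ Tends to One}

\subsection{A Moment Estimate}

The beta laws play no part in the first lemma.

\begin{lemma}\label{moment}
Let $U_1,U_2,\ldots$ be any independent $(0,1)$-valued random variables with
$W_n\to0$ almost surely, and define $\Xi$ by \eqref{stick} and \eqref{Xi}. Then for
every integer $k\geq1$,
\[
\E\big[d(\Xi,K_{k-1})^{2k}\big]\leq(2k)^{2k}\Big(\sum_{i=1}^\infty\E[U_i^2]\Big)^k .
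\]
\end{lemma}

\pf The measure $\sum_{i<k}P_i\delta_{\eta_i}+(\sum_{i\geq k}P_i)\nu$ belongs to
$K_{k-1}$. Comparing $\Xi$ with it and using Jensen's inequality, we get
\begin{equation}\label{jensen}
d(\Xi,K_{k-1})^{2k}\leq\int_0^1\Big(\sum_{i\geq k}P_i\,g_t(\eta_i)\Big)^{2k}dt,
\qquad g_t={\bf 1}_{[0,t]}-t .
\end{equation}
Put $Q=\sum_{i\geq k}P_i^2$. We claim that for each $t$,
\begin{equation}\label{MZ}
\E\Big[\Big(\sum_{i\geq k}P_i\,g_t(\eta_i)\Big)^{2k}\,\Big|\,(P_i)\Big]\leq(2k)^{2k}Q^k .
\end{equation}
Expand the power as an absolutely convergent sum over $(i_1,\ldots,i_{2k})$. Group
the terms by the partition of $\{1,\ldots,2k\}$ that records which indices coincide.
There are at most $(2k)^{2k}$ partitions. The $g_t(\eta_i)$ are independent, centred
and bounded by one in absolute value. So a partition with a singleton block
contributes zero, and a partition with block sizes $b_1,\ldots,b_l\geq2$ contributes
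at most
\[
\prod_{j=1}^l\sum_{i\geq k}P_i^{b_j}\leq\prod_{j=1}^lQ^{b_j/2}=Q^k .
\]
This proves \eqref{MZ}.

It remains to bound $\E[Q^k]$. Since $(P_i)$ is nonincreasing, deleting any $k-1$ or
fewer terms from $\sum_{i\geq1}P_i^2$ leaves a sum that is at least $Q$. Let $\sum^*$
denote summation over $k$-tuples of distinct positive integers. Summing successively
over $i_k,i_{k-1},\ldots,i_1$ gives the first inequality in
\begin{equation}\label{distinct}
Q^k\leq{\sum}^*P_{i_1}^2\cdots P_{i_k}^2={\sum}^*V_{i_1}^2\cdots V_{i_k}^2
\leq{\sum}^*U_{i_1}^2\cdots U_{i_k}^2 .
\end{equation}
The equality holds because $(P_i)$ is a rearrangement of $(V_i)$, and the last
inequality because $V_i\leq U_i$. The factors in each term on the right are
independent, so $\E[Q^k]\leq(\sum_i\E[U_i^2])^k$. Together with \eqref{jensen} and
\eqref{MZ}, this proves the lemma.
\done

\subsection{The Large Deviation Principle}

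For $\mu$ in $M_1([0,1])$ let
\[
\cI(\mu)=\min\{n\geq0:\mu\in K_n\},\qquad\min\emptyset=\infty .
\]
Thus $\cI(\nu)=0$; $\cI(\mu)=n$ when
$\mu=\sum_{i=1}^np_i\delta_{x_i}+(1-\sum_{i=1}^np_i)\nu$ with distinct $x_i$ and
positive $p_i$; and $\cI(\mu)=\infty$ for all other $\mu$. This is the rate function
of \cite{FGZ17}.

\begin{theorem}[Feng, Gao and Zhou]\label{main}
As $\alpha$ tends to one, the laws of $\Xi_{\alpha,0,\nu}$ obey a large deviation
principle on $M_1([0,1])$, with speed $-\log(1-\alpha)$ and good rate function $\cI$.
That is, $\cI$ has compact level sets, and for all closed $F$ and open $G$,
\begin{align}
\limsup_{\alpha\to1}\frac{\log\Prob\{\Xi_{\alpha,0,\nu}\in F\}}{-\log(1-\alpha)}
&\leq-\inf_F\cI,\label{UB}\\
\liminf_{\alpha\to1}\frac{\log\Prob\{\Xi_{\alpha,0,\nu}\in G\}}{-\log(1-\alpha)}
&\geq-\inf_G\cI.\label{LB}
\end{align}
\end{theorem}

The next two lemmas are sharper forms of these bounds.

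\begin{lemma}\label{upper}
If $k\geq1$ and $F$ is a closed set disjoint from $K_{k-1}$, then there is a finite
constant $C$ such that $\Prob\{\Xi\in F\}\leq C\ep^k$ for all $\alpha\in[1/2,1)$.
\end{lemma}

\pf Because $K_{k-1}$ is compact, there is an $r>0$ with $d(\cdot,K_{k-1})\geq r$ on
$F$. Markov's inequality, Lemma~\ref{moment} and \eqref{second} give
\[
\Prob\{\Xi\in F\}\leq r^{-2k}\,\E\big[d(\Xi,K_{k-1})^{2k}\big]\leq(2k/r)^{2k}(3\ep)^k .
\]
\done

\begin{lemma}\label{lower}
If $n\geq0$ and $G$ is an open set that meets $K_n$, then
\[
\liminf_{\alpha\to1}\ep^{-n}\,\Prob\{\Xi\in G\}>0 .
\]
\end{lemma}

\pf Choose $\mu\in G\cap K_n$ and $r>0$ such that $G$ contains the open ball of
radius $2r$ about $\mu$. Let $Y=\Phi_n(U_1,\ldots,U_n,\xi_1,\ldots,\xi_n)$, with
$Y=\nu$ if $n=0$. Let $\Xi'$ be built from $(U_i,\xi_i)_{i>n}$ in the same way as
$\Xi$ is built from $(U_i,\xi_i)_{i\geq1}$. Then $Y$ and $\Xi'$ are independent, and
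$\Xi-Y=W_n(\Xi'-\nu)$. Hence $d(\Xi,Y)\leq d(\Xi',\nu)$ and
\begin{equation}\label{product}
\Prob\{\Xi\in G\}\geq\Prob\{d(Y,\mu)<r\}\,\Prob\{d(\Xi',\nu)<r\}.
\end{equation}
Applying Lemma~\ref{moment} with $k=1$ to $\Xi'$ and using \eqref{second}, we get
$\E[d(\Xi',\nu)^2]\leq12\ep$. So the second factor in \eqref{product} tends to one.
This settles the case $n=0$.

For $n\geq1$, the set $O=\{(u,x):d(\Phi_n(u,x),\mu)<r\}$ is nonempty and relatively
open in $[0,1]^{2n}$, so it has positive Lebesgue measure. It does not depend on
$\alpha$. The density of $U_i$ at $u\in(0,1)$, divided by $\ep$, is
\[
\frac{\Gamma(\ep+i\alpha)}{\Gamma(1+\ep)\Gamma(i\alpha)}\,u^{-\alpha}(1-u)^{i\alpha-1}
\ \longrightarrow\ u^{-1}(1-u)^{i-1},\qquad\alpha\to1 .
\]
By Fatou's lemma,
\[
\liminf_{\alpha\to1}\ep^{-n}\,\Prob\{d(Y,\mu)<r\}
\geq\int_O\prod_{i=1}^nu_i^{-1}(1-u_i)^{i-1}\,du\,dx>0,
\]
and the lemma follows from \eqref{product}.
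\done

\noindent{\bf Proof of Theorem~\ref{main}:} The level sets of $\cI$ are the compact
sets $K_n$. Let $F$ be closed. If $\inf_F\cI=0$, then \eqref{UB} is trivial.
Otherwise Lemma~\ref{upper} bounds the left side of \eqref{UB} by $-k$ for every
integer $k$ with $1\leq k\leq\inf_F\cI$. Since $\inf_F\cI$ is an integer or infinity,
\eqref{UB} follows. Let $G$ be open. If $\inf_G\cI=\infty$, then \eqref{LB} is
trivial. Otherwise $G$ meets $K_n$ for $n=\inf_G\cI$, and Lemma~\ref{lower} gives
\eqref{LB}.
\done

\section{Concluding Remarks}

Lemmas~\ref{upper} and \ref{lower} determine probabilities up to constant factors.
Suppose that $\cI$ has the same finite infimum $n$ on the interior and on the closure
of a Borel set $A$. Then there are constants $0<c\leq C<\infty$ such that, for
$\alpha$ close to one,
\[
c(1-\alpha)^n\leq\Prob\{\Xi_{\alpha,0,\nu}\in A\}\leq C(1-\alpha)^n .
\]
Theorem~\ref{main} alone gives only $(1-\alpha)^{n+o(1)}$.

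The theorem and the lemmas remain true for $\Xi_{\alpha,\theta,\nu}$ with any fixed
$\theta>-1$, where now $\alpha>\max\{1/2,-\theta\}$. The series $\sum_i\E[U_i]$ still
diverges, so $W_n\to0$ almost surely. The right side of \eqref{second} becomes
$\frac32\ep\sum_{j\geq0}(1+\theta+j/2)^{-2}$, and the limiting density in
Lemma~\ref{lower} becomes $u^{-1}(1-u)^{\theta+i-1}$. Nothing else changes, so the
speed and the rate function do not depend on $\theta$.

The interval may also be replaced by a compact metric space $S$, and $\nu$ by any
diffuse probability with support $S$. Take a dense sequence $(h_j)$ in $C(S,[0,1])$
and use the metric
\[
d(\mu,\mu')=\sum_{j=1}^\infty2^{-j}\Big|\int h_j\,d\mu-\int h_j\,d\mu'\Big| .
\]
In \eqref{jensen} the integral over $t$ becomes an average over $j$ with weights
$2^{-j}$, and $g_t$ becomes $h_j-\int h_j\,d\nu$. In Lemma~\ref{lower}, $dx$ becomes
$\nu^{\otimes n}(dx)$, and $O$ has positive measure because $\nu$ has full support.

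\begin{thebibliography}{99}

\bibitem{Bov06} A. Bovier (2006). {\it Statistical Mechanics of Disordered Systems: A
Mathematical Perspective}. Cambridge University Press.

\bibitem{Derrida81} B. Derrida (1981). Random-energy model: an exactly solvable model
of disordered systems. {\it Phys. Rev. B} {\bf 24}, 2613--2626.

\bibitem{Feng09} S. Feng (2009). Poisson-Dirichlet distribution with small mutation
rate. {\it Stochastic Process. Appl.} {\bf 119}, 2082--2094.

\bibitem{Feng21} S. Feng (2021). Large deviations for randomly weighted sums of random
measures. arXiv:2106.12493.

\bibitem{FGZ17} S. Feng, F. Gao and Y. Zhou (2017). Limit theorems associated with the
Pitman-Yor process. {\it Adv. Appl. Probab.} {\bf 49}, 581--602. arXiv:1602.08382.

\bibitem{FZ15} S. Feng and Y. Zhou (2015). Asymptotic behaviour of Poisson-Dirichlet
distribution and random energy model. In {\it XI Symposium on Probability and
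Stochastic Processes}, Progress in Probability, Birkh\"auser, Cham, 141--155.

\bibitem{Kingman75} J. F. C. Kingman (1975). Random discrete distributions. {\it J. Roy.
Statist. Soc. B} {\bf 37}, 1--22.

\bibitem{MZ37} J. Marcinkiewicz and A. Zygmund (1937). Sur les fonctions
ind\'ependantes. {\it Fund. Math.} {\bf 29}, 60--90.

\bibitem{PPY92} M. Perman, J. Pitman and M. Yor (1992). Size-biased sampling of Poisson
point processes and excursions. {\it Probab. Theory Related Fields} {\bf 92}, 21--39.

\bibitem{PY97} J. Pitman and M. Yor (1997). The two-parameter Poisson-Dirichlet
distribution derived from a stable subordinator. {\it Ann. Probab.} {\bf 25}, 855--900.

\bibitem{RBZ19} C.-H. Rhee, J. Blanchet and B. Zwart (2019). Sample path large
deviations for L\'evy processes and random walks with regularly varying increments.
{\it Ann. Probab.} {\bf 47}, 3551--3605.

\end{thebibliography}

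\end{document}
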